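\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The Dirac-Klein-Gordon system at large charge]{On global regularity for the Dirac-Klein-Gordon system at large charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Global regularity for the many-body Dirac-Klein-Gordon system in three space dimensions is proved for smooth data of any size and any total charge, provided that no single state carries too much of the charge. For one spinor and arbitrary smooth data, every singularity is shown to produce a nonzero ancient solution without incoming radiation, and singularities are excluded for axisymmetric data of high angular momentum.
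\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Fix masses $M,m\geq0$, let $\gamma^\mu$ be the Dirac matrices in the standard representation, and put $\ov\psi=\psi^\dagger\gamma^0$ and $\Box=\p_t^2-\Delta$. A spinor $\psi:\RR^{1+3}\to\CC^4$ with a Yukawa coupling to a real scalar field $\phi$ obeys the Dirac-Klein-Gordon system
\begin{equation}\label{eq:dkg}
\begin{split}
-i\gamma^\mu\p_\mu\psi+M\psi&=\phi\psi,\\
\Box\phi+m^2\phi&=\ov\psi\psi .
\end{split}
\end{equation}
The mean-field model for $N$ fermions, with weights $\nu_j\in\RR\setminus\{0\}$, reads
\begin{equation}\label{eq:many}
\begin{split}
-i\gamma^\mu\p_\mu\psi_j+M\psi_j&=\phi\psi_j,\qquad j=1,\dots,N,\\
\Box\phi+m^2\phi&=\sum_{j}\nu_j\ov{\psi_j}\psi_j ,
\end{split}
\end{equation}
see \cite{LLRS}. In the physical case $\nu_j=g^2$ is the square of the coupling constant, and the exclusion principle requires the $\psi_j$ to be orthonormal in $L^2(\RR^3)$. We call data \emph{smooth} if they lie in $H^k(\RR^3)$ for all $k$. Such data have a unique smooth solution on a maximal interval $[0,T_*)$, and if $T_*<\infty$ then the norm of $(\psi_j,\phi,\p_t\phi)$ in $H^2\times H^2\times H^1$ is unbounded.

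Large solutions of \eqref{eq:dkg} are global in one and two space dimensions \cite{Chadam,GP}. In three dimensions the question is open. The energy has no sign, and the conserved charge $\|\psi\|_{L^2}^2$ is invariant under the scaling of the massless system. The local theory reaches almost down to the critical regularity \cite{DFS}, and small data scatter \cite{BH,Wang,CH1}. For large data there are conditional results \cite{CH2}.

The unconditional results closest to ours rest on the Majorana condition. Let $\mc C\psi=i\gamma^2\psi^*$ be charge conjugation. If $\psi=z\mc C\psi$ with $|z|=1$, then $\ov\psi\psi=0$ and \eqref{eq:dkg} decouples \cite{CG}. Bachelot \cite{Bachelot} and Candy and Herr \cite{CH3} perturbed these solutions. In \cite{CH3}, data of size $A$ in essentially critical norms are shown to scatter if they are within $c\exp(-A^{C})$ of the Majorana condition. In that regime the source of the scalar field is small.

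Here we treat large sources. Introduce the density matrix and its odd part under charge conjugation,
\[
\Gamma=\sum_j\nu_j|\psi_j\rangle\langle\psi_j|,\qquad \Gamma_\odd=\tfrac12(\Gamma-\mc C\Gamma\mc C).
\]
These are self-adjoint operators of finite rank on $L^2(\RR^3;\CC^4)$, and their eigenvalues are conserved. For $N=1$ the Majorana condition says that $\Gamma_\odd=0$. Our first result allows any trace norm for $\Gamma_\odd$, as long as the operator norm is small.

\begin{theorem}\label{thm:many}
There is an absolute constant $c>0$ with the following property. Let $0<\kappa\leq Q$ satisfy
\begin{equation}\label{eq:cond}
\kappa\, Q^3\log^2(2Q/\kappa)\leq c .
\end{equation}
Then for all $M,m\geq0$, $N\geq1$, and all smooth data with
\[
\|\Gamma_\odd(0)\|_{L^2\to L^2}\leq\kappa,\qquad \tr|\Gamma_\odd(0)|\leq Q,
\]
the solution of \eqref{eq:many} is global and smooth.
\end{theorem}

The hypothesis involves conserved quantities only. It places no restriction on the scalar field, on derivatives of the spinors, or on symmetry. For orthonormal spinors we can take $\kappa=g^2$ and $Q=g^2N$. Hence \emph{all} smooth orthonormal data have global solutions if
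\begin{equation}\label{eq:gN}
g^2\leq c^{1/4}N^{-3/4}(\log 2N)^{-1/2}.
\end{equation}
The total charge $g^2N$ may then be almost as large as $N^{1/4}$. For $N=1$ the eigenvalues of $\Gamma_\odd$ are $\pm\frac14\min_{|z|=1}\|\psi+z\mc C\psi\|_{L^2}\|\psi-z\mc C\psi\|_{L^2}$, so \eqref{eq:cond} reduces to an approximate Majorana condition in $L^2$.

Without masses, the solutions decay like free waves.

\begin{corollary}\label{cor:decay}
In Theorem \ref{thm:many}, let $M=m=0$ and let the data have compact support. Then, with $r=|\mb x|$ and constants depending on the data,
\[
|\phi(t,\mb x)|\lesssim\lr{t+r}^{-1}\lr{t-r}^{-1},\qquad
|\psi_j(t,\mb x)|\lesssim\lr{t+r}^{-1}\lr{t-r}^{-2}\qquad(t\geq0).
\]
\end{corollary}

Our second result concerns \eqref{eq:dkg} with no condition on the data. Let $\mc K=\{t<-|\mb x|\}$. Given $x_n\in\RR^{1+3}$, $\lambda_n>0$, and Lorentz boosts $L_n$ with spin matrices $S_n$, set
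\begin{equation}\label{eq:rescale}
\psi_n(x)=\lambda_n^{-3/2}S_n^{-1}\psi(x_n+\lambda_n^{-1}L_nx),\qquad
\phi_n(x)=\lambda_n^{-1}\phi(x_n+\lambda_n^{-1}L_nx).
\end{equation}

\begin{theorem}\label{thm:bubble}
Let $(\psi,\phi)$ be a smooth solution of \eqref{eq:dkg} with $T_*<\infty$. Then $\phi$ is unbounded, and there are $x_n$, $L_n$ and $\lambda_n\to\infty$ such that $\psi_n\rightharpoonup\psi_\infty$ and $\phi_n\to\phi_\infty$ in $L^2_{loc}(\mc K)$. The limit solves \eqref{eq:dkg} on $\mc K$ with $M=m=0$, and
\begin{enumerate}
\item[(i)] $\psi_\infty\neq0$, $\phi_\infty\neq0$, $\|\psi_\infty(t)\|_{L^2}\leq\|\psi(0)\|_{L^2}$ and $|\phi_\infty|\leq1$;
\item[(ii)] $\phi_\infty$ is the retarded potential of $\ov{\psi_\infty}\psi_\infty$;
\item[(iii)] $\lr{\varphi(t),\psi_\infty(t)}_{L^2}\to0$ as $t\to-\infty$, for every free massless Dirac wave $\varphi$ with $\varphi(t_0)\in C_c^\infty(\{|\mb x|<-t_0\})$ for some $t_0<0$.
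\end{enumerate}
\end{theorem}

Properties (ii) and (iii) say that there is no incoming radiation. Thus the large data problem for \eqref{eq:dkg}, for all masses, is reduced to a Liouville theorem for the massless system. No a priori bound on any norm of $\phi$ is assumed. The proof is quantitative, and it also gives global solutions of \eqref{eq:dkg} with large charge.

\begin{theorem}\label{thm:axi}
For every $Q>0$ there is $j_0=j_0(Q)$ with the following property. Let the data for \eqref{eq:dkg} be smooth, with $\|\psi(0)\|^2_{L^2}\leq Q$. Suppose that $\phi(0)$ and $\p_t\phi(0)$ are invariant under rotations about an axis, and that $\psi(0)$ is an eigenfunction of the total angular momentum about this axis, with eigenvalue $|j|\geq j_0$. Then the solution is global and smooth.
\end{theorem}

We do not prove the Liouville theorem, so global regularity for a single spinor with general large data remains open. Also, \eqref{eq:gN} falls short of the Chandrasekhar scale $g^2\sim N^{-2/3}$ familiar from pseudo-relativistic models \cite{FL}, and we make no claim about scattering when a mass is positive.

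The proofs use the flux of charge through light cones to bound $\|\phi\|_{L^\infty}$ by a fraction of itself. This strategy goes back to Rauch's work on the quintic wave equation \cite{Rauch}. Integration by parts along the cone is in the spirit of Glassey and Strauss \cite{GS}, and the transport equation we use is the classical one for null data of a spinor field \cite{PR}. The key point is that the integrand in Kirchhoff's formula for $\phi$ is an exact derivative, up to terms which contain $\phi$ and only that half of the spinor which the flux controls. We apply this on two successive cones and then use Bessel's inequality. The idea of gaining from orthonormality comes from \cite{Lieb,FLLS}, and Theorem \ref{thm:bubble} is an analogue of the first step in the large data theory of wave maps \cite{ST}. Charge flux and causal currents also appear in the recent work of Dong and Zhao \cite{DZ}, who show that small charge does not prevent blow-up for the cubic Dirac equation.

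\subsection*{Organisation of the paper}
Section \ref{sec:red} removes the Majorana part of $\Gamma$ and records the flux bounds. Section \ref{sec:cone} contains the identity on light cones, a weak type estimate, and a continuation criterion. Theorem \ref{thm:many} and Corollary \ref{cor:decay} are proved in Section \ref{sec:many}, and Theorems \ref{thm:bubble} and \ref{thm:axi} in Section \ref{sec:one}.

\section{Initial reductions}\label{sec:red}

Points are written $x=(x^0,\mb x)$, and $x\cdot y=x^0y^0-\mb x\cdot\mb y$, $x^2=x\cdot x$. Put
\[
\beta=\gamma^0,\quad \alpha^k=\gamma^0\gamma^k,\quad \mc D=\p_t+\alpha\cdot\nabla,\quad V=\phi-M,\quad \rho=\sum_j\nu_j\ov{\psi_j}\psi_j .
\]
The Dirac equations become $\mc D\psi_j=iV\beta\psi_j$. It suffices to consider $t\geq0$, since $\psi_j(t)\mapsto\gamma^0\gamma^5\psi_j(-t)$, $\phi(t)\mapsto\phi(-t)$ only changes the signs of the $\nu_j$, which play no role below.

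\begin{lemma}\label{lem:red}
Suppose that $\|\Gamma_\odd(0)\|\leq\kappa$ and $\tr|\Gamma_\odd(0)|\leq Q$. Then $\phi$ is also the scalar field of a smooth solution of \eqref{eq:many} on $[0,T_*)$ for which $\nu_j=\pm1$ and
\begin{equation}\label{eq:orth}
\lr{\psi_j,\psi_k}_{L^2}=0\ \ (j\neq k),\qquad \|\psi_j\|_{L^2}^2\leq\kappa,\qquad\sum_j\|\psi_j\|_{L^2}^2\leq Q .
\end{equation}
\end{lemma}

\begin{proof}
The antiunitary involution $\mc C$ commutes with the unitary flow of $\mc Du=iV\beta u$, and $\ov{\mc Cu}\,\mc Cu=-\ov uu$. Hence $\Gamma_\odd$ evolves by conjugation with this flow, and $\rho(t,\mb x)=\tr_{\CC^4}(\beta\,\Gamma_\odd(t;\mb x,\mb x))$. Write $\Gamma_\odd(0)=\sum_j\pm|u_j\rangle\langle u_j|$ with orthogonal $u_j$. These are linear combinations of the $\psi_k(0)$ and $\mc C\psi_k(0)$, so they are smooth. Their evolutions form the required family.
\end{proof}

From now on $\nu_j=\pm1$, which can always be arranged by scaling the spinors. We write $\psi=(\psi_j)_j$ and $|\psi|^2=\sum_j|\psi_j|^2$, and assume $\|\psi\|_{L^2}^2\leq Q$. The current $J=\sum_j(|\psi_j|^2,\psi_j^\dagger\alpha\psi_j)$ is divergence free. Since $a\beta+b\cdot\alpha$ is unitary for $a^2+|b|^2=1$, it is future causal and
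\begin{equation}\label{eq:causal}
|\rho|\leq(J\cdot J)^{1/2}.
\end{equation}

For $\omega\in\sph^2$ let $n=n(\omega)=(1,-\omega)$ and $P_\pm=\frac12(1\pm\alpha\cdot\omega)$. Then $\beta P_\pm=P_\mp\beta$ and $J\cdot n=2|P_+\psi|^2$. For $\sigma\geq0$ let
\[
\mc H_\sigma(x)=\{y:\ 0\leq y^0\leq x^0,\ (x-y)^2=\sigma\},\qquad d\mu(y)=2\delta\big((x-y)^2-\sigma\big)\,dy .
\]
In terms of $a=x^0-y^0$ and the direction of $\mb y-\mb x$ we have $d\mu=(a^2-\sigma)^{1/2}da\,d\omega$. On the cone $\mc H_0(x)$ we use $y=x-rn(\omega)$, so that $d\mu=r\,dr\,d\omega$, and $P_\pm$ refers to this $\omega$. Set
\[
\|u\|_x^2=\int_{\sph^2}\int_0^{x^0}|u(x-rn)|^2r^2\,dr\,d\omega,\qquad
\Box^{-1}F(x)=\frac1{4\pi}\int_{\mc H_0(x)}F\,d\mu .
\]

\begin{lemma}\label{lem:flux}
\emph{(i)} If $\mc Du=iV\beta u+f$ with $V$ real, and $0\leq t_1\leq x^0$, then
\[
\sqrt2\,\|\one_{t\geq t_1}P_+u\|_x\leq\|u(t_1)\|_{L^2(B(\mb x,\,x^0-t_1))}+\int_{t_1}^{x^0}\|f(t)\|_{L^2}\,dt .
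\]
In particular, $\int_{\mc H_0(x)}J(y)\cdot(x-y)\,d\mu=2\|P_+\psi\|_x^2\leq Q$.

\emph{(ii)} For $\theta\geq0$, integrating over all $z$ in the past of $x$ with $z^0\geq0$,
\[
\int J(z)\cdot(x-z)\,\theta\big((x-z)^2\big)\,dz\leq Q\int_0^\infty\theta(\sigma)\,d\sigma .
\]

\emph{(iii)} Under \eqref{eq:orth}, $\sum_j|\lr{h,P_+\psi_j}_x|^2\leq\kappa\|h\|_x^2$ for all $h$.
\end{lemma}

\begin{proof}
Part (i) is the energy inequality on a truncated cone. For (ii), apply the divergence theorem to $J(z)\int_0^{(x-z)^2}\theta$. By (i), $\|P_+\sum_jc_j\psi_j\|_x^2\leq\kappa\sum_j|c_j|^2$, and (iii) is the dual statement.
\end{proof}

When $T_*<\infty$, we write $C_*$ for constants which may depend on the data, the masses, $Q$ and $T_*$. The retarded fundamental solutions of $\Box+m^2$ and $\Box$ differ by a function bounded by $m^2$. Therefore, for every spatial derivative $\p^a$,
\begin{equation}\label{eq:tail}
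|\p^aV-\Box^{-1}\p^a\rho|(t,\mb x)\leq C_*(a)+m^2\int_0^t\|\p^a\rho(s)\|_{L^1}\,ds .
\end{equation}
In particular $|V-\Box^{-1}\rho|\leq C_*$.

\section{Estimates on light cones}\label{sec:cone}

Let $K=1-i\Sigma\cdot(\mb x\times\nabla)$ act on $L^2(\sph^2;\CC^4)$, where $\Sigma$ is the block diagonal vector of Pauli matrices. The following facts are standard, see \cite[Section 4.6]{Thaller}. The operator $K$ is self-adjoint and elliptic of order one, with spectrum $\mathbb Z\setminus\{0\}$. It commutes with $\beta$, it satisfies $KP_\pm=P_\mp K$, and
\[
\alpha\cdot\nabla=(\alpha\cdot\omega)\big(\p_r+r^{-1}(1-K)\big).
\]
As a pseudodifferential operator of order $-1$, $K^{-1}$ maps $H^{-1/2}(\sph^2)$ to $H^{1/2}(\sph^2)$, and its kernel obeys
\begin{equation}\label{eq:kernel}
|K^{-1}(\omega,\omega')|\lesssim|\omega-\omega'|^{-1}.
\end{equation}
Define
\[
Xu(x,\omega)=\int_0^{x^0}P_+u(x-rn)\,dr,\qquad Yf(x,\omega)=\int_0^{x^0}rP_-f(x-rn)\,dr,
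\]
and $Y_0u(x,\omega)=x^0P_-u(x-x^0n)$. Note that $Y_0u$ only involves $u(0)$.

\begin{lemma}\label{lem:id}
Let $u,v$ be smooth, $\mc Du=f$ and $\mc Dv=h$. Then
\begin{equation}\label{eq:KX}
KXu=Y_0u+Yf
\end{equation}
and, with $y=x-rn$,
\begin{equation}\label{eq:id}
\begin{split}
4\pi\,\Box^{-1}\Re(\ov uv)(x)={}&\Re\lr{KXu(x),\beta Xv(x)}_{L^2(\sph^2)}\\
&-\Re\int_{\sph^2}\int_0^{x^0}\big(\ov{P_-f(y)}\,Xv(y,\omega)+\ov{P_-h(y)}\,Xu(y,\omega)\big)\,r\,dr\,d\omega .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $U(r,\omega)=u(x-rn)$. On the cone,
\[
f=2P_+\p_tu+(\alpha\cdot\omega)\big(\p_r+r^{-1}(1-K)\big)U .
\]
Applying $P_-$ gives $\p_r(rP_-U)=KP_+U-rP_-f$. With $G_u(r)=\int_0^rP_+U\,ds$ we get
\[
rP_-U=KG_u(r)-\int_0^rsP_-f\,ds ,
\]
which is \eqref{eq:KX} at $r=x^0$. The same holds for $v$. Insert these formulas in
\[
r\Re(\ov uv)=\Re\big(\ov{rP_-u}\;\p_rG_v+\ov{rP_-v}\;\p_rG_u\big)
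\]
and integrate in $\omega$ and $r$. Since $\beta K$ is self-adjoint, the two terms containing $K$ add up to $\p_r\Re\lr{KG_u,\beta G_v}_{L^2(\sph^2)}$. In the other two terms we exchange the integrals in $r$ and $s$, and use $G_v(x^0)-G_v(s)=Xv(x-sn,\omega)$.
\end{proof}

The first consequence is a continuation criterion.

\begin{proposition}\label{prop:cont}
If a smooth solution of \eqref{eq:many} has $T_*<\infty$, then $\phi$ is unbounded on $[0,T_*)\times\RR^3$.
\end{proposition}

\begin{proof}
Put $[u]_x=\|u(0)\|_{L^\infty}+\|P_+u\|_x+\|P_-\mc Du\|_x$. By \eqref{eq:KX} and Cauchy-Schwarz, $\|KXu(x)\|_{L^2}\leq C_*[u]_x$. Hardy's inequality gives $\iint|Xu(x-rn,\omega)|^2dr\,d\omega\leq4\|P_+u\|_x^2$. Hence \eqref{eq:id} implies
\begin{equation}\label{eq:bil}
|\Box^{-1}\Re(\ov uv)(x)|\leq C_*[u]_x[v]_x .
\end{equation}

Suppose that $\phi$ is bounded. We show by induction on $k$ that $\|\nabla^k\phi(t)\|_{L^\infty}$, $\|\nabla^k\psi(t)\|_{L^2}$ and $[\nabla^k\psi]_x$ are bounded for $t,x^0<T_*$. For $k=0$ this follows from Lemma \ref{lem:flux}, as $P_-\mc D\psi=iV\beta P_+\psi$. Moreover $\mc D\psi\in L^1_tL^2_x$, so $\psi$ extends to $C([0,T_*];L^2)$ and
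\[
\epsilon(\delta):=\sup_{t,\mb x}\|\psi(t)\|_{L^2(B(\mb x,\delta))}\to0\qquad(\delta\to0).
\]

Let $k\geq1$, $T_*-\delta<T<T_*$, and let $B$ be the supremum of $|\nabla^k\phi|$ over $T_*-\delta\leq t\leq T$. Below, $C$ is independent of $\delta$ and $T$, and $C_\delta$ is independent of $T$. For $|a|=k$ the spinor $w=\p^a\psi$ solves
\[
\mc Dw=iV\beta w+i\,\p^a\phi\,\beta\psi+i\sum_{0<b<a}\tbinom ab\p^b\phi\,\beta\,\p^{a-b}\psi .
\]
For $t,x^0\leq T$ the energy inequality gives $\|w(t)\|_{L^2}+\|P_+w\|_x\leq C_\delta+C\delta B$. Lemma \ref{lem:flux}(i) with $t_1=T_*-\delta$ gives $\|\p^a\phi\,P_+\psi\|_x\leq C_\delta+\epsilon(\delta)B$. Using $P_-\beta=\beta P_+$ and the induction hypothesis, we obtain
\[
[w]_x\leq C_\delta+C(\delta+\epsilon(\delta))B .
\]
Each term of $\p^a\rho$ has at most one factor of order $k$. So \eqref{eq:bil} and \eqref{eq:tail} give $B\leq C_\delta+C(\delta+\epsilon(\delta))B$. For small $\delta$ this bounds $B$ uniformly in $T$ and completes the induction.

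Thus $\psi$ and $\rho$ are bounded in $H^2$, and $(\phi,\p_t\phi)$ is bounded in $H^2\times H^1$. This contradicts $T_*<\infty$.
\end{proof}

Next we show that the charge alone bounds $\Box^{-1}|\rho|$ in weak $L^2$ on every cone and hyperboloid.

\begin{lemma}\label{lem:weak}
For $\sigma\geq0$ and measurable $A\subset\mc H_\sigma(x)$,
\begin{equation}\label{eq:weak}
\int_A\Box^{-1}|\rho|\,d\mu\lesssim Q\,\mu(A)^{1/2}.
\end{equation}
If $\sigma=0$, $R\geq1$, and $\rho_R$ is the restriction of $\rho$ to $\{z:(x-z)^2\notin[R^{-1},R]\}$, then
\begin{equation}\label{eq:weakloc}
\int_A\Box^{-1}|\rho_R|\,d\mu\lesssim QR^{-1/4}(1+\mu(A)).
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{eq:weak} is
\[
\frac1{2\pi}\int|\rho(z)|\int_A\delta\big((y-z)^2\big)\one_{y^0\geq z^0}\,d\mu(y)\,dz .
\]
Only points with $q:=(x-z)^2-\sigma>0$ contribute. By \eqref{eq:causal} we may assume that $J(z)$ is timelike, and we put $w=J/(J\cdot J)^{1/2}$ and $p=w\cdot(x-z)$. Then $p\geq q^{1/2}$ and $|\rho|p\leq J\cdot(x-z)$. Fix $\ell>0$.

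Where $w\cdot(y-z)\geq\ell$ we have $|\rho|\leq\ell^{-1}J\cdot(y-z)$. By Lemma \ref{lem:flux}(i) on $\mc H_0(y)$, this region contributes $O(Q\mu(A)/\ell)$.

For the rest, fix $z$ and pass to the rest frame of $w$. Write $y=z+s(1,\vartheta)$ with $\vartheta\in\sph^2$, and $\xi=(1,\vartheta)\cdot(x-z)$. Then $w\cdot(y-z)=s$ and $(x-y)^2-\sigma=q-2s\xi$. The part of the inner integral with $s<\ell$ is therefore at most
\[
h_\ell(z)=\int_{\sph^2}\frac q{4\xi^2}\,\one_{\xi>q/2\ell}\,d\vartheta .
\]
The variable $\xi$ is uniformly distributed on $[p-b,p+b]$, where $p^2-b^2=(x-z)^2$. Dropping the indicator gives
\[
h_\ell\leq h_\infty=\pi q/(x-z)^2\leq\pi\leq\pi pq^{-1/2}.
\]
Also $h_\ell\lesssim\ell/p$. If $b\geq p/2$ this follows by integrating $\xi^{-2}$ over $\xi>q/2\ell$, and if $b<p/2$ it follows from $\xi^2\geq pq/4\ell$. Finally, $h_\ell=0$ unless $q<4\ell p$. Altogether
\[
h_\ell\lesssim p\min\{q^{-1/2},\ell^3q^{-2}\}.
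\]
By Lemma \ref{lem:flux}(ii) the contribution is $O(Q\ell)$. The choice $\ell=\mu(A)^{1/2}$ proves \eqref{eq:weak}.

For \eqref{eq:weakloc}, the bound on $h_\infty$ shows that $q<R^{-1}$ contributes $O(QR^{-1/2})$. The region $q>R$ contributes $O(Q\mu(A)/\ell+Q\ell^3/R)$, and we take $\ell=R^{1/4}$.
\end{proof}

Now let $T<T_*<\infty$ and
\[
\Lambda=\sup_{[0,T]\times\RR^3}|V| .
\]
By \eqref{eq:weak}, $\mu\{|\Box^{-1}\rho|>\lambda\}\lesssim Q^2\lambda^{-2}$ on each $\mc H_\sigma(x)$. Recall that $|V-\Box^{-1}\rho|\leq C_*$, and that $\mu(\mc H_\sigma(x))\leq C_*$. It follows that there is an absolute constant $C_0$ such that, once $\Lambda\geq C_*$,
\begin{equation}\label{eq:L3}
\int_{\mc H_\sigma(x)}|V|^3\,d\mu\leq C_0Q^2\Lambda\qquad\text{for all }\sigma\geq0,\ x^0\leq T .
\end{equation}

\section{The many-body system}\label{sec:many}

Both Theorem \ref{thm:many} and Theorem \ref{thm:bubble} rest on the following pointwise bound.

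\begin{theorem}\label{thm:point}
Assume \eqref{eq:orth} with $\kappa\leq Q$. Let $x^0\leq T<T_*<\infty$ and $\Lambda\geq C_*$, and let $0<\eta\leq1$ be such that
\begin{equation}\label{eq:eta}
\int_{\mc H_0(x)}|V|^3\,d\mu\leq C_0\eta^2Q^2\Lambda .
\end{equation}
Then, with an absolute constant $C_1$,
\[
|V(x)|\leq C_*\Lambda^{1/2}+C_1\eta^{1/4}(\kappa Q^3)^{1/2}\log(2Q/\kappa)\,\Lambda .
\]
\end{theorem}

We need two lemmas. The first is a consequence of Cwikel's theorem \cite{Cwikel}, in the following form: for $b\in L^4(\RR^2)$, the $k$-th singular value of $b(1-\Delta)^{-1/4}$ on $L^2(\RR^2)$ is $O(\|b\|_{L^4}k^{-1/4})$.

\begin{lemma}\label{lem:cwikel}
Let $e_j\in L^2(\sph^2;\CC^4)$ be such that $G=\sum_j|e_j\rangle\langle e_j|$ has $\|G\|\leq\kappa$ and $\tr G\leq Q$, where $\kappa\leq Q$. Then
\[
\sum_j\|be_j\|_{H^{-1/2}(\sph^2)}^2\lesssim(\kappa Q)^{1/2}\|b\|_{L^4(\sph^2)}^2 .
\]
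\end{lemma}

\begin{proof}
Split $b$ into two pieces supported in coordinate charts. Cwikel's theorem and duality show that multiplication by $b$, as a map $L^2\to H^{-1/2}$, has singular values $s_k\lesssim\|b\|_{L^4}k^{-1/4}$. If $v_k$ are the corresponding orthonormal singular vectors, the sum equals $\sum_ks_k^2\lr{v_k,Gv_k}$. Use $\|G\|\leq\kappa$ for $k\leq Q/\kappa$, and $\tr G\leq Q$ for the remaining $k$.
\end{proof}

The second lemma concerns two successive cones. Fix $x$. For $\tau>0$ and $y\in\mc H_0(x)$ let
\[
Z_\tau(y)=\{z\in\mc H_0(y):\ \tau\leq(x-z)^2<2\tau\},
\]
and put
\[
\mc P_\tau(f,h)=\frac1\tau\int_{\mc H_0(x)}f(y)^2\int_{Z_\tau(y)}h(z)^2\,d\mu(z)\,d\mu(y).
\]
If $y=x-rn(\omega)$ and $z=y-sn(\omega')$, then
\begin{equation}\label{eq:sigma}
(x-z)^2=rs|\omega-\omega'|^2 .
\end{equation}

\begin{lemma}\label{lem:pair}
Let $0\leq f\leq\Lambda_1$ and $0\leq h\leq\Lambda_2$. Suppose that $\int_{\mc H_0(x)}f^3d\mu\leq a_1$, and that $\int_{\mc H_\sigma(x)}h^3d\mu\leq a_2$ for all $\sigma$. Then
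\[
\mc P_\tau(f,h)\lesssim(\Lambda_1\Lambda_2a_1a_2)^{1/2}.
\]
\end{lemma}

\begin{proof}
Describe $\omega'$ by $\sigma=(x-z)^2$ and its azimuth $\varphi$ about $\omega$. By \eqref{eq:sigma},
\[
d\mu(z)\,d\mu(y)=\tfrac12\,d\sigma\,dr\,ds\,d\omega\,d\varphi,\qquad\sigma\leq4rs .
\]
It suffices to bound the integral for fixed $\sigma$. Put $b=r+s-\sqrt\sigma\geq0$. For fixed $r$ and $s$, rotation invariance shows that each of $y$ and $z$ is uniformly distributed on a sphere. These are the sections of $\mc H_0(x)$ and $\mc H_\sigma(x)$ at times $x^0-r$ and $x^0-\sqrt\sigma-b$. Let $F(r)$ and $H(b)$ be the means of $f^3$ and $h^3$ over them. Since $b\leq((b+\sqrt\sigma)^2-\sigma)^{1/2}$,
\[
\int rF(r)\,dr\leq a_1,\qquad\int bH(b)\,db\leq a_2 .
\]
By H\"older's inequality, the mean of $f(y)^2h(z)^2$ over $(\omega,\varphi)$ is at most
\[
\min\{\Lambda_2F(r)^{2/3}H(b)^{1/3},\ \Lambda_1F(r)^{1/3}H(b)^{2/3}\}.
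\]
Substitute $b=\theta r$, so that $dr\,ds=r\,dr\,d\theta$, and apply H\"older's inequality with the measure $r\,dr$. This leaves
\[
\int_0^\infty\min\{\Lambda_2a_1^{2/3}a_2^{1/3}\theta^{-2/3},\ \Lambda_1a_1^{1/3}a_2^{2/3}\theta^{-4/3}\}\,d\theta=6(\Lambda_1\Lambda_2a_1a_2)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point}]
Put $Y_j=Y(iV\beta\psi_j)$. Apply \eqref{eq:id} with $u=v=\psi_j$, sum over $j$, and use $\|P_+\psi\|_x^2\leq Q$. With $y=x-rn(\omega)$ this gives
\begin{equation}\label{eq:two}
|V(x)|\lesssim C_*+\sum_j\|Y_j(x)\|_{H^{-1/2}}^2+Q^{1/2}\big\|V(y)X\psi(y,\omega)\big\|_{L^2(dr\,d\omega)} .
\end{equation}

\emph{Step 1: the term at the vertex.} Let $E(\omega)=\int V(y)^2dr$ and $F(\omega)=\int r|V(y)|^3dr$. For every $R>0$, H\"older's inequality on $r>R$ gives $E\leq\Lambda^2R+F^{2/3}R^{-1/3}$. Optimising in $R$ yields $E\leq2(\Lambda F)^{1/2}$. So by \eqref{eq:eta}
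\begin{equation}\label{eq:E}
\|E\|_{L^2(\sph^2)}\lesssim\eta Q\Lambda .
\end{equation}
By Cauchy-Schwarz in $r$,
\[
Y_j(x,\omega)=i\beta\int rV(y)P_+\psi_j(y)\,dr=E(\omega)^{1/2}e_j(\omega),
\]
where $e_j$ is the image of $P_+\psi_j$ under a linear contraction from $L^2(r^2dr\,d\omega)$ to $L^2(\sph^2)$ which does not depend on $j$. By Lemma \ref{lem:flux}(i) and (iii), Lemma \ref{lem:cwikel} applies, and
\[
\sum_j\|Y_j(x)\|_{H^{-1/2}}^2\lesssim\eta(\kappa Q^3)^{1/2}\Lambda .
\]

\emph{Step 2: passing to the second cone.} In the last term of \eqref{eq:two} we use \eqref{eq:KX} with vertex $y$,
\[
X\psi_j(y)=K^{-1}Y_0\psi_j(y)+K^{-1}Y_j(y).
\]
The first summand is bounded by $C_*$, by \eqref{eq:kernel}. In view of \eqref{eq:E} it contributes at most $C_*\Lambda^{1/2}$. We write the second as $\sum_{\tau\in2^{\mathbb Z}}\Xi_{\tau,j}$, where
\[
\Xi_{\tau,j}(y,\omega)=i\iint_{z=y-sn(\omega')\in Z_\tau(y)}K^{-1}(\omega,\omega')\,\beta\,V(z)P_+\psi_j(z)\,s\,ds\,d\omega'
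\]
and $P_+$ refers to $\omega'$. Let
\[
W_\tau(y)=\frac1\tau\int_{Z_\tau(y)}V^2d\mu,\qquad q_\tau(y)=\|\one_{Z_\tau(y)}P_+\psi\|_y^2 .
\]
By \eqref{eq:kernel} and \eqref{eq:sigma}, $|K^{-1}(\omega,\omega')|^2\lesssim rs/\tau$ on $Z_\tau(y)$. So each of the four components of $\Xi_{\tau,j}(y,\omega)$ has the form $\lr{h,P_+\psi_j}_y$, where $h$ is independent of $j$, supported in $Z_\tau(y)$, and $\|h\|_y^2\lesssim rW_\tau(y)$. Lemma \ref{lem:flux}(iii) and Cauchy-Schwarz now give
\begin{equation}\label{eq:I}
I_\tau:=\iint V(y)^2\sum_j|\Xi_{\tau,j}|^2\,dr\,d\omega\lesssim\int_{\mc H_0(x)}V^2\,W_\tau\min\{\kappa,q_\tau\}\,d\mu .
\end{equation}

\emph{Step 3: summation in $\tau$.} With $\tau_0=\kappa Q\Lambda^{-2}$ and $\tau_1=Q^2\Lambda^{-2}$, we claim that
\begin{equation}\label{eq:claim}
I_\tau\lesssim\kappa Q^2\Lambda^2\min\big\{\eta,\ (\tau/\tau_0)^{1/3},\ (\tau_1/\tau)^{1/5}\big\}.
\end{equation}
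The first bound follows from $I_\tau\lesssim\kappa\,\mc P_\tau(|V|,|V|)$ and Lemma \ref{lem:pair}, using \eqref{eq:eta} and \eqref{eq:L3}.

For the second, note that $J(z)\cdot(y-z)\leq J(z)\cdot(x-z)$, and that
\[
\int_{\mc H_0(x)}\delta((y-z)^2)\one_{y^0\geq z^0}\,d\mu(y)\leq\pi
\]
by the computation of $h_\infty$ in Lemma \ref{lem:weak}. Hence Lemma \ref{lem:flux}(ii) gives
\[
\int_{\mc H_0(x)}q_\tau\,d\mu\lesssim\int J(z)\cdot(x-z)\one_{(x-z)^2\leq2\tau}\,dz\lesssim Q\tau .
\]
For $\theta>0$ the set $A=\{q_\tau>\theta\kappa\}$ therefore satisfies
\[
\int_A|V|^3d\mu\leq\Lambda^3\mu(A)\lesssim Q^2\Lambda\,\tau/(\theta\tau_0).
\]
By \eqref{eq:I} and Lemma \ref{lem:pair},
\[
I_\tau\lesssim\theta\kappa\,\mc P_\tau(|V|,|V|)+\kappa\,\mc P_\tau(\one_A|V|,|V|)\lesssim\kappa Q^2\Lambda^2\big(\theta+(\tau/\theta\tau_0)^{1/2}\big),
\]
and we take $\theta=(\tau/\tau_0)^{1/3}$.

For the third, split each argument of $\mc P_\tau(|V|,|V|)$ at height $\theta\Lambda$. If one of the arguments is the lower part, Lemma \ref{lem:pair} gives $O(\theta^{1/2}Q^2\Lambda^2)$. By \eqref{eq:L3}, the square of the upper part has integral $O(Q^2/\theta)$ over each of the cones $\mc H_0(x)$ and $\mc H_0(y)$. Thus
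\[
\mc P_\tau(|V|,|V|)\lesssim Q^2\Lambda^2\big(\theta^{1/2}+\theta^{-2}\tau_1/\tau\big),
\]
and $\theta=(\tau_1/\tau)^{2/5}$ completes the proof of \eqref{eq:claim}.

Since $\tau_1/\tau_0=Q/\kappa$, we conclude that
\[
Q^{1/2}\sum_{\tau\in2^{\mathbb Z}}I_\tau^{1/2}\lesssim\eta^{1/4}(\kappa Q^3)^{1/2}\log(2Q/\kappa)\,\Lambda .
\]
Together with \eqref{eq:two} and Step 1, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Suppose that $T_*<\infty$. By Proposition \ref{prop:cont}, $\Lambda\to\infty$ as $T\to T_*$. We apply Theorem \ref{thm:point} to the family from Lemma \ref{lem:red}, with $\eta=1$, which is admissible by \eqref{eq:L3}. Taking the supremum over $x$ gives
\[
\Lambda\leq C_*\Lambda^{1/2}+C_1c^{1/2}\Lambda .
\]
For $c=(2C_1)^{-2}$ this bounds $\Lambda$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:decay}]
We use the conformal method of \cite{ChB,Christodoulou}. Translate time so that the data are given at $t=t_0>0$ and supported in $|\mb x|\leq t_0/4$. For $t\geq t_0$ the solution is supported in $t-|\mb x|\geq3t_0/4$. The inversion $x'=-x/x^2$ maps the forward light cone onto $\mc K$. The fields
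\[
\phi'(x')=x^2\phi(x),\qquad\psi_j'(x')=x^2\,\gamma^\mu x_\mu\psi_j(x)
\]
again solve the massless system, and the conserved inner products of the spinors are unchanged.

The slice $\{t'=-1/t_0\}\cap\mc K$ corresponds to the hyperboloid $(t-t_0/2)^2-|\mb x|^2=t_0^2/4$. The part of the support between $\{t=t_0\}$ and this hyperboloid is compact. So the new data are smooth and compactly supported, and the family from Lemma \ref{lem:red} still satisfies \eqref{eq:orth}. By Theorem \ref{thm:many} and finite speed of propagation, $\phi'$ extends smoothly beyond $t'=0$. So do the $\psi_j'$, which solve a linear equation with potential $\phi'$. Hence $|\phi|\lesssim(x^2)^{-1}$ and $|\psi_j|\lesssim t\,(x^2)^{-2}$, as claimed.
\end{proof}

\section{The system with one spinor}\label{sec:one}

In this section $N=1$ and $\|\psi(0)\|_{L^2}^2\leq Q$, so that \eqref{eq:orth} holds with $\kappa=Q$. Functions are extended by zero to times before the initial one, and $\Box^{-1}$ is convolution with the retarded fundamental solution. We equip $\p\mc K$ with the measure $d\mu=2\delta(y^2)dy$. All of $\mu$, $\Box^{-1}$, $\rho$ and the Dirac equation are Lorentz covariant.

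Let $U$ be an open set with compact closure in $\mc K$. The points of $\p\mc K$ which are null separated from a point $z\in\ov U$ are $z+rn$ with $r=z^2/(2|z\cdot n|)$. They form a compact set $\mc A\subset\p\mc K\setminus\{0\}$.

\begin{lemma}\label{lem:local}
Let $u$ be supported in $U$, with $u,\mc Du\in L^2(\RR^{1+3})$. For $A\subset\p\mc K$,
\begin{equation}\label{eq:local}
\int_A|\Box^{-1}(\ov uu)|\,d\mu\lesssim_U\|\mc Du\|_{L^2}\min\big\{\mu(A\cap\mc A)^{1/2}\|\mc Du\|_{L^2},\ \|u\|_{H^{-1/2}(\RR^{1+3})}\big\}.
\end{equation}
If $u_k$ are supported in a fixed compact subset of $U$, $u_k\rightharpoonup u$ in $L^2$, and $\mc Du_k$ is bounded in $L^2$, then $\Box^{-1}(\ov{u_k}u_k)\to\Box^{-1}(\ov uu)$ in $L^1(\p\mc K)$ and in $L^1_{loc}(\RR^{1+3})$.
\end{lemma}

\begin{proof}
The operator $\Box^{-1}$ is bounded from $L^1(U)$ to $L^1_{loc}$, and to $L^1(\p\mc K)$ because $h_\infty\leq\pi$. So for \eqref{eq:local} we may assume that $u$ is smooth. Let $f=\mc Du$. By Lemma \ref{lem:id},
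\begin{equation}\label{eq:pt}
|\Box^{-1}(\ov uu)(y)|\lesssim\iint|f(y-rn)|\big(|Xu(y,\omega)|+|Xu(y-rn,\omega)|\big)\,r\,dr\,d\omega .
\end{equation}
For $y\in\p\mc K$ the integrand vanishes unless $y\in\mc A$, $r\sim1$ and $z=y-rn\in U$. There $d\mu(y)\,dr=|z\cdot n|^{-1}dz\sim dz$ for each $\omega$. We apply Cauchy-Schwarz in $(y,r,\omega)$, and the first factor is $O(\|f\|_{L^2})$.

For fixed $y$, the two $X$ terms are bounded in $L^2(dr\,d\omega)$, on $r\sim1$, by $C\|P_+u\|_y\lesssim\|f\|_{L^2}$. This gives the first bound. Alternatively, regard them as functions of $z\in U$. They are the integrals of $P_+u(z-sn)$ over $|s|\leq C$ and over $0\leq s\leq C$. These are Fourier multipliers of size $O(\lr{\zeta\cdot n}^{-1})$, and
\[
\int_{\sph^2}\lr{\zeta\cdot n}^{-2}d\omega\lesssim\lr{\zeta}^{-1}.
\]
Plancherel's theorem gives the second bound. Integrating \eqref{eq:pt} in $dy$ over a bounded set $B$ shows in the same way that
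\[
\|\Box^{-1}(\ov uu)\|_{L^1(B)}\lesssim\|\mc Du\|_{L^2}\|u\|_{H^{-1/2}} .
\]

Finally, let $v_k=u_k-u$. By Rellich's theorem $v_k\to0$ in $H^{-1/2}$, so $\Box^{-1}(\ov{v_k}v_k)\to0$ in both spaces. In the cross term $\ov uv_k$ we may replace $u$ by a bounded function, at the cost of an error which is uniformly small in $L^1$. Then $\ov uv_k\rightharpoonup0$ in $L^2$, so $\Box^{-1}(\ov uv_k)\rightharpoonup0$ in $H^1_{loc}$. This implies strong convergence in $L^1_{loc}$ and in $L^1(\mc A)$.
\end{proof}

The next result locates a frame in which a definite part of the scalar field is generated.

\begin{proposition}\label{prop:conc}
There are $c_0>0$, a set $U$ as above, and a bounded set $\mc B\subset C_c^\infty(U)$, depending only on $Q$, with the following property. If $T_*<\infty$, then there are $x_n$, $\lambda_n$, $L_n$ and $\chi_n\in\mc B$ such that
\[
x_n^0\to T_*,\qquad|L_n|/\lambda_n\to0,\qquad|V|\leq\lambda_n\ \text{ for }t\leq x_n^0,
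\]
and the spinors \eqref{eq:rescale} satisfy
\begin{equation}\label{eq:conc}
\int_{\p\mc K}|\Box^{-1}(\chi_n^2\,\ov{\psi_n}\psi_n)|\,d\mu\geq c_0 .
\end{equation}
\end{proposition}

\begin{proof}
In this proof $c,C>0$ and all implicit constants depend only on $Q$.

\emph{Step 1: a set on which the field is large.} Let $T_n\uparrow T_*$ and $\lambda_n=\sup_{t\leq T_n}|V|$. By Proposition \ref{prop:cont}, $\lambda_n\to\infty$. Choose $x_n$ with $x_n^0\leq T_n$ and $|V(x_n)|\geq\lambda_n/2$. Then $x_n^0\to T_*$. By Theorem \ref{thm:point}, \eqref{eq:eta} fails at $x_n$ for a suitable $\eta=\eta(Q)$ and all large $n$. Hence
\[
\int_{\mc H_0(x_n)}|\Box^{-1}\rho|^3d\mu\geq c\lambda_n .
\]
We rescale as in \eqref{eq:rescale}, for the moment without a boost, and drop the index $n$. Now $|V|\leq1$ and $|\Box^{-1}\rho|\leq2$ on $\ov{\mc K}$, and $\int_{\p\mc K}|\Box^{-1}\rho|^3d\mu\geq c$. By \eqref{eq:weak}, the set where $|\Box^{-1}\rho|\leq\theta$ contributes $O(\theta)$ to this integral. For a small fixed $\theta$, the set $A=\{y\in\p\mc K:|\Box^{-1}\rho|>\theta\}$ therefore satisfies
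\begin{equation}\label{eq:A}
\mu(A)\leq C,\qquad\int_A|\Box^{-1}\rho|\,d\mu\geq4c_1,
\end{equation}
with $c_1=c_1(Q)>0$.

\emph{Step 2: decomposition into frames.} By \eqref{eq:weakloc} we can fix $R=R(Q)$ so that $\int_A\Box^{-1}|\rho_R|\,d\mu\leq c_1$. Let $\{w_i\}$ be a maximal $1$-separated subset of the hyperbolic space $\{w^2=1,\ w^0>0\}$, and let $L^{(i)}$ be the boost which takes $(1,\mb 0)$ to $w_i$. Take a uniformly smooth partition of unity $\sum_i\eta_i^2=1$ subordinate to the balls of radius $2$ about the $w_i$. Let $\vartheta\in C_c^\infty(0,\infty)$ satisfy $0\leq\vartheta\leq1$, with $\vartheta=1$ on $[R^{-1},R]$. Put
\[
\chi^{(i)}(z)=\vartheta(z^2)\,\eta_i(-z/\sqrt{z^2}),\qquad z\in\mc K .
\]
The functions $\chi^{(i)}\circ L^{(i)}$ form a bounded set $\mc B\subset C_c^\infty(U)$ for a suitable $U$, and the sets $L^{(i)}U$ have bounded overlap.

In the original variables, $x_n^0-t\sim w_i^0/\lambda_n$ on $L^{(i)}U$. Let $\delta_n\to0$. The pieces with $w_i^0\geq\delta_n\lambda_n$ lie in $t\leq T_*-c\delta_n$, where the original solution is bounded. If $\delta_n\to0$ slowly enough, their total contribution to the rescaled $\Box^{-1}\rho$ tends to zero uniformly. We discard them. The remaining sets $L^{(i)}U$ lie in the domain of the solution, and for large $n$
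\begin{equation}\label{eq:sum}
\sum_ib_i\geq2c_1,\qquad b_i:=\int_A\big|\Box^{-1}\big((\chi^{(i)})^2\rho\big)\big|\,d\mu .
\end{equation}

\emph{Step 3: selection of one frame.} Let $Q_i=\int_{L^{(i)}U}|J(z)\cdot z|\,dz$ and $A_i=A\cap L^{(i)}\mc A$. By Lemma \ref{lem:flux}(ii), $\sum_iQ_i\lesssim1$. In the frame $L^{(i)}$ we have $\|\psi\|^2_{L^2(U)}\sim Q_i$. Since $|V|\leq1$, the first bound in \eqref{eq:local} gives $b_i\lesssim\mu(A_i)^{1/2}Q_i$. So for a small $\epsilon=\epsilon(Q)$, the indices with $\mu(A_i)<\epsilon$ contribute at most $c_1$ to \eqref{eq:sum}.

The number of the other indices is bounded in terms of $Q$. Indeed, if a boost $L$ takes $(1,\mb 0)$ to $w$, then $|y^0|\sim1$ and $|w\cdot y|\lesssim1$ on $\mc A\cap L\mc A$. This confines the direction of $\mb y$ to a cap of area $O(1/w^0)$. Thus $\mu(A_i\cap A_k)\to0$ uniformly as the distance between $w_i$ and $w_k$ tends to infinity. Any sufficiently large collection of the $w_i$ contains a prescribed number of points which are as far apart as we like. By inclusion-exclusion, too many indices with $\mu(A_i)\geq\epsilon$ would contradict $\mu(A)\leq C$.

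It follows that $b_i\geq c_0(Q)$ for some $i$ with $w_i^0<\delta_n\lambda_n$. We take $L_n=L^{(i)}$ and $\chi_n=\chi^{(i)}\circ L^{(i)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bubble}]
Take the sequences from Proposition \ref{prop:conc}, and put $V_n=\phi_n-M/\lambda_n$ and $\rho_n=\ov{\psi_n}\psi_n$. Since $|L_n|/\lambda_n\to0$, every compact subset of $\mc K$ eventually lies above the rescaled initial surface. By the divergence theorem, the charge of $\psi_n$ on each time slice of $\mc K$ is at most $\|\psi(0)\|_{L^2}^2$. Moreover $|V_n|\leq1$, and $V_n-\Box^{-1}\rho_n\to0$ uniformly. Along a subsequence, $\chi_n\to\chi$ in $C^\infty$ and $\psi_n\rightharpoonup\psi_\infty$ in $L^2_{loc}(\mc K)$. By the equation, the weak convergence also holds on each time slice. Lemma \ref{lem:local} and \eqref{eq:conc} show that $\rho_\infty:=\ov{\psi_\infty}\psi_\infty\neq0$.

Next we estimate the influence of the distant past. Let $B\subset\mc K$ be compact. The backward light cones with vertex in $B$ lie in a shell $\{0<-t-|\mb x|\leq C_B\}$, which is foliated by backward cones with vertex on the $t$-axis. Let $\Sigma_R$ be the part of the shell where $R\leq-t\leq2R$, for large $R$, and let $P_\pm$ refer to $\omega=\mb x/|\mb x|$. Charge conservation, Lemma \ref{lem:flux}(i) and \eqref{eq:L3} give, uniformly in $n$,
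\begin{equation}\label{eq:shell}
\int_{\Sigma_R}|\psi_n|^2\lesssim R,\qquad\int_{\Sigma_R}|P_+\psi_n|^2\lesssim1,\qquad\int_{\Sigma_R}|V_n|^3\lesssim R .
\end{equation}
Since $|\Sigma_R|\lesssim R^3$, the last bound implies $\|V_n\|_{L^2(\Sigma_R)}\lesssim R^{5/6}$. As $|\rho_n|\leq2|P_+\psi_n||\psi_n|$, we also get
\[
\|\Box^{-1}(\one_{\Sigma_R}|\rho_n|)\|_{L^1(B)}\lesssim R^{-1}\int_{\Sigma_R}|\rho_n|\lesssim R^{-1/2}.
\]
The same holds for $\rho_\infty$, by weak lower semicontinuity in \eqref{eq:shell}. This bound is summable over dyadic $R$. The part of the past of $B$ with $t\geq-R$ is compact in $\mc K$, so Lemma \ref{lem:local} applies to it after a cut-off. Hence $V_n$ and $\phi_n$ converge in $L^1(B)$ to $\phi_\infty:=\Box^{-1}\rho_\infty$. They are bounded, so they converge in $L^2(B)$ too, and we can pass to the limit in the Dirac equation. Since $\Box\phi_\infty=\rho_\infty\neq0$, this proves (i) and (ii).

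For (iii), take $B=\{t_0\}\times\operatorname{supp}\varphi(t_0)$. By Huygens' principle, $\varphi$ is supported in the shell for $t\leq t_0$. We can write $\varphi=(\p_t-\alpha\cdot\nabla)v$, where $\Box v=0$ and $v$ has smooth, compactly supported data. Only derivatives of $v$ tangent to the backward cones occur in $P_+\varphi$. Therefore $|\varphi|\lesssim R^{-1}$ and $|P_+\varphi|\lesssim R^{-2}$ on $\Sigma_R$, and by \eqref{eq:shell}
\[
\int_{\Sigma_R}|V_n\,\ov\varphi\psi_n|\lesssim\|V_n\|_{L^2(\Sigma_R)}\big(R^{-1}+R^{-3/2}\big)\lesssim R^{-1/6}.
\]
Let $\varphi_n$ denote $\varphi$ in the original variables. The divergence theorem for $\ov\varphi\gamma^\mu\psi_n$ gives, for fixed large $-t$ and large $n$,
\[
|\lr{\varphi(t),\psi_n(t)}|\leq|\lr{\varphi_n(0),\psi(0)}|+C|t|^{-1/6}.
\]
The $L^2$ norm of $\varphi_n(0)$ does not depend on $n$. By Huygens' principle its support lies in a spherical shell of bounded radius and thickness $O(|L_n|/\lambda_n)$. So the first term tends to zero as $n\to\infty$, and (iii) follows.
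\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:axi}]
The symmetry is preserved by the flow. If the theorem fails, there are such solutions with charge at most $Q$, finite lifespan, and eigenvalues $|j_k|\to\infty$. For each $k$, choose one rescaled spinor from Proposition \ref{prop:conc} and call it $\Psi_k$. Extend it by zero outside the original time interval, and let $\chi_k\in\mc B$ be its cut-off. The charge of $\Psi_k$ on any time slice is at most $Q$. Along a subsequence, $\Psi_k\rightharpoonup\Psi$ in $L^2_{loc}(\RR^{1+3})$ and $\chi_k$ converges in $C^\infty$. As before, Lemma \ref{lem:local} and \eqref{eq:conc} give $\ov\Psi\Psi\neq0$.

In the rescaled variables the rotations are generated by a Killing field $\Omega_k$, whose linear part has eigenvalues $0,\pm i$. The spinorial Lie derivative satisfies $\mc L_{\Omega_k}\Psi_k=ij_k\Psi_k$. Divide by $\max\{|\Omega_k|,|j_k|\}$, where $|\cdot|$ is any norm on Killing fields, and pass to a subsequence. We obtain
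\[
\mc L_\Omega\Psi=ib\Psi,\qquad b\in\RR,\quad(\Omega,b)\neq(0,0),
\]
and the linear part of $\Omega$ is nilpotent. Since $\Psi\neq0$, we have $\Omega\neq0$.

Let $e_k$ be the original time direction in the rescaled variables, normalised by $e_k^0=1$. We may assume that $e_k\to e$, a nonzero future causal vector. From $\Omega_k\cdot e_k\equiv0$ we get $\Omega\cdot e\equiv0$. So the flow of $\Omega$ preserves $e$, the slabs $\{|e\cdot x|<a\}$, and the function $F=e_\mu\ov\Psi\gamma^\mu\Psi\geq0$. Conservation of charge in the original frame and lower semicontinuity give
\[
\int_{|e\cdot x|<a}F\,dx\leq2aQ .
\]
The flow of $\Omega$ preserves volume and is polynomial in its parameter. Outside the null set $\{\Omega=0\}$, every orbit therefore tends to infinity. By the Poincar\'e recurrence theorem, $F=0$ almost everywhere. Hence the current of $\Psi$ is null, and $\ov\Psi\Psi=0$ by \eqref{eq:causal}. This is a contradiction.
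\end{proof}

\end{document}
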